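# Exact chiral transition in triangular lattice ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-$S$ Heisenberg ferromagnet on the triangular lattice with a three-spin chiral interaction of strength $\lambda$. We prove that, for every $S$, it stays saturated exactly up to $\lambda_c=\sqrt3/2$. Beyond this point the energy falls quadratically and the chirality grows linearly, while the magnetization jumps. The leading asymptotics of the energy is governed by a classical variational problem for holomorphic spin textures. However large the textures become, quantum fluctuations multiply the classical answer by the exact factor $1+(3\sqrt3/\pi-3/2)/S$. For spin 1/2, the ground state therefore gains $6\sqrt3/\pi-2\approx1.308$ times as much energy as the best separable state.

## I. Introduction

The scalar chirality $\mathcal X=\vec\sigma_i\cdot\vec\sigma_j\times\vec\sigma_k$ is the order parameter of chiral spin states [1]. It also occurs as an interaction, for instance in Wigner crystals with Berry curvature [2]. The simplest model in which it competes with ferromagnetism is

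$$H=-\sum_{\langle x,y\rangle}\vec\sigma_x\cdot\vec\sigma_y-\lambda\sum_t\mathcal X_t-h\sum_x\sigma^z_x .\tag{1}$$

Here $\vec\sigma=\vec S/S$, and $t$ runs over all elementary triangles, oriented counterclockwise. Complex conjugation reverses $\lambda$, so we take $\lambda,h\ge0$.

Tsomokos, García-Ripoll, Cooper and Pachos [3] studied (1) for $S=1/2$ and $h=0$. From tori of up to 20 spins they placed the transition at $\lambda\approx1.1$. They conjectured that the chiral phase is a spin liquid with a gap of order $\lambda$.

Recent work on classical spins [4–6] instead finds skyrmion crystals above $\lambda=\sqrt3/2$, a value that follows in the continuum from the Belavin–Polyakov bound [7]. A gradient expansion predicts a quadratic onset of the energy and of the saturation field [5]. Reference [5] also argues that quantum corrections are suppressed when the textures are large.

For $S=1/2$, the chiral term leaves one magnon unaffected but can bind two [8]. Density matrix renormalization group (DMRG) energies of single skyrmions extrapolate to the classical threshold, and show over 40% extra binding well above it [9]. To our knowledge, neither the quantum threshold nor the scaling laws have been proved, and the quantum correction at threshold has not been determined.

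We settle these questions. Consider an $M\times M$ torus with $N=M^2$ sites, $M\geq4$, and put $\lambda=\frac{\sqrt3}{2}(1+\varepsilon)$. Let $e$ be the energy per site relative to the fully polarized state, and $\bar\chi$ the mean chirality per triangle. The constants $c,C,A>0$ are independent of $S$, $M$ and $\varepsilon$, and $\asymp$ denotes upper and lower bounds with such constants.

**Result 1.** At $h=0$ and $\varepsilon\le c/N$, the ground states are exactly the saturated multiplet.

**Result 2.** For $A/N\le\varepsilon\le1$, the saturation field is $\asymp\varepsilon^2$. At $h=0$ the ground states satisfy
$$-e\asymp\varepsilon^2,\qquad \bar\chi\asymp\varepsilon,\qquad S_{\rm tot}\le(1-c)NS .$$
The spin gap is at most $C\varepsilon^2$. Averaged over positions and lattice axes, $1-\langle\vec\sigma_0\cdot\vec\sigma_r\rangle\asymp\varepsilon r^2$ for $1\le r\le c\varepsilon^{-1/2}$.

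**Result 3.** In the thermodynamic limit at $h=0$, the ground state energy obeys

$$\lim_{\varepsilon\downarrow0}\frac{e}{\varepsilon^2}=-\frac{3Z_S}{2\beta},\qquad Z_S=1+\frac gS,\qquad g=\frac{3\sqrt3}{\pi}-\frac32 .\tag{2}$$

The number $\beta\ge1$, defined in Sect. V, is independent of $S$. For classical spins, or separable spin-1/2 states, the limit is $-3/(2\beta)$.

Section II treats one triangle, and Sect. III the ladders of Ref. [3]. Results 1 and 2 are proved in Sect. IV. Result 3 is proved in Sect. V, where it is extended to nonzero field.

## II. Chirality on a triangle

### A. Eigenstates and positivity

We identify sites with the complex numbers $\mathbb Z+\zeta\mathbb Z$, where $\zeta=e^{i\pi/3}$, and write $\omega=\zeta^2$. For $t=(x_0,x_1,x_2)$ define

$$A_tf=\sum_k\omega^kf(x_k),\qquad B_tf=\sum_k\omega^kf(x_{k+1},x_{k+2}),$$

for functions of one site and symmetric functions of two sites, respectively. We have $A_tf=0$ exactly when $f$ is *affine* on $t$, which will always mean $f=\alpha_0+\alpha_1x$. Second differences are combinations of the $A_t$:

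$$f(0)-2f(1)+f(2)=\big[A_{(0,1,\zeta)}+\omega^2A_{(1,2,1+\zeta)}-\omega A_{(1+\zeta,\zeta,1)}\big]f.\tag{3}$$

Let $S=1/2$, and let $T_{xy}=(1-\vec\sigma_x\cdot\vec\sigma_y)/4$ be the singlet projector. The chirality vanishes on the quartet and equals $\pm2\sqrt3$ on the two doublets [1]. The projector on the unfavored doublet is

$$Q_t=\tfrac13(T_{01}+T_{12}+T_{20})-\mathcal X_t/(4\sqrt3).\tag{4}$$

Its expectation is $|A_tf|^2/3$ for one flipped spin with amplitude $f$, and $|B_tf|^2/3$ for two.

On the space labelling the doublets, the three $T$'s are rank-one projectors with coplanar Bloch vectors at $120^\circ$. The operator $\mathcal X/2\sqrt3$ is the perpendicular Pauli matrix. For $J_i\ge0$ it follows that

$$4(J_1T_{01}+J_2T_{12}+J_3T_{20})-\lambda\mathcal X\ge0\iff\lambda^2\le J_1J_2+J_2J_3+J_3J_1 .\tag{5}$$

### B. Arbitrary spin

We regard a spin $S$ as the symmetric subspace of $2S$ qubits. Every term of (1) is linear in each spin, so its expectation is unchanged if $\vec\sigma_x$ is replaced by the Pauli vector of one chosen qubit at $x$. We use this convention throughout. Inequalities valid for all mixed spin-1/2 states then hold for every $S$, and coherent product states have the same energy for every $S$.

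Let $\tau$, $p$ and $\nu$ be the lattice averages of $\langle T_{xy}\rangle$ over bonds, $\langle Q_t\rangle$ over triangles, and $\langle1-\sigma^z_x\rangle/2$ over sites. By (4),

$$e=12[(1+\varepsilon)p-\varepsilon\tau]+2h\nu,\qquad \bar\chi=4\sqrt3(\tau-p).\tag{6}$$

## III. Quasi-one dimensional geometries

Take $S=1/2$ and $h=0$. Sharing each bond equally among its triangles, as in Anderson's cluster bounds [10], Eq. (5) guarantees a saturated ground state up to the following couplings.

| Geometry of Ref. [3] | $(J_1,J_2,J_3)$ | $\lambda_c$ |
|---|---|---|
| A: zigzag ladder | $(1,\frac12,\frac12)$ | $\sqrt5/2$ |
| B: sawtooth | $(1,1,1)$ | $\sqrt3$ |
| C: linked triangles | $(1,1,1)$ | $\sqrt3$ |
| D: wheel | $(1,\frac12,\frac12)$ | $\sqrt5/2$ |

For long systems these values are exact, because one magnon destabilizes the ferromagnet beyond them.

In A the lower magnon band is
$$8-4\cos k-4\sqrt{\lambda^2\sin^2k+\cos^2(k/2)}=(\tfrac52-2\lambda^2)k^2+O(k^4).$$
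In D a plane wave on the rim has energy $6-4\cos k-4\lambda\sin k$, with minimum $6-4\sqrt{1+\lambda^2}$.

In B, take an amplitude that is affine on two adjacent triangles and vanishes at their outer base sites and elsewhere. In C, take one that is affine on a single triangle and vanishes on the backbone and elsewhere. Both have energy proportional to $\sqrt3-\lambda$.

This confirms the estimates 1.1 and 1.7 of Ref. [3] for these geometries. In two dimensions all three weights equal $1/2$, which gives $\sqrt3/2$. There the instability involves many magnons.

## IV. Two-dimensional model

### A. Zero modes of a small patch

Call a state of a patch of qubits a *zero mode* if every $Q_t$ in the patch annihilates it. We claim that on the equilateral patch of side three (ten sites), the zero modes are spanned by global rotations of the polarized state and of the one-flip states with affine amplitude.

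Affine functions that agree on an edge coincide, so one-flip zero modes are affine on the whole patch. A two-flip zero mode $f(x,y)$ is affine in $x$ on every triangle avoiding $y$, and obeys $B_tf=0$.

Begin with the patch of side two, with corners $y_1,y_2,y_3$ and opposite midpoints $x_1,x_2,x_3$. Each $f(\cdot,y_i)$ is affine on the other five sites. Choose $\alpha_0+\alpha_1(x+y)+\gamma xy$ to agree with $f$ on the three pairs of corners. The remainder $u$ then vanishes on every pair containing a corner.

Affinity of $u(\cdot,x_1)$ on the triangle at $y_1$ gives $u(x_1,x_2)=\zeta^{\pm1}u(x_3,x_1)$. The cyclic permutations hold with the same sign. Since $\zeta^3=-1$, we get $u=0$. Finally $|B_t(xy)|=1$, so $\gamma=0$. Hence

$$f=\alpha_0+\alpha_1(x+y).\tag{7}$$

Now add sites one at a time, each new site $y$ completing a triangle with two old sites $i,j$. Subtract (7) so that $f$ vanishes on old pairs. The new triangle forces $f(x,y)=0$ for all old $x\ne i,j$. As $f(\cdot,y)$ is affine on the old patch, it vanishes. Thus (7) persists.

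On each of these patches the one-flip and two-flip zero modes both have dimension two. So no zero mode on $n$ sites has spin $n/2-2$, and on six sites only the spins 3, 2 and 0 are possible.

A seven-site zero mode of spin 1/2 would have to be a six-site singlet times a free spin at $y$. This is impossible, because $\mathrm{tr}_yQ_t=(1+2T_{ij})/3>0$. Adding a site changes the spin by $1/2$, so from seven sites on only the spins $n/2$ and $n/2-1$ occur. This proves the claim.

Let $\Gamma>0$ be the smallest nonzero eigenvalue of $\sum Q_t$ on the ten-site patch. Any operator $O$ that annihilates its zero modes satisfies

$$O^\dagger O\le\Gamma^{-1}\|O\|^2\sum_{t\subset\rm patch}Q_t .\tag{8}$$

### B. An interpolation inequality

Average an arbitrary state over lattice translations and rotations, which preserves $\tau$, $p$ and $\nu$. Let $\psi$ be a purification of the result.

Consider qubits $0,\dots,L$ along a lattice line, with $L\le M-1$. Let $s_j$ contract qubits $j,j+1$ with the normalized singlet and place the others, in order, in slots $1,\dots,L-1$. The vectors $v_j=s_j\psi$ have norm $\sqrt\tau$.

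The map $s_{j+1}-s_j$ involves three collinear qubits and intertwines global rotations. On a one-flip state it takes the second difference of the amplitude, so it annihilates the zero modes. So does $T_{j,j+1}T_{j+2,j+3}$, whose range on ten sites has spin at most 3. By (8),

$$\|v_{j+1}-v_j\|\le\delta,\qquad\|T_{j,j+1}T_{j+2,j+3}\psi\|\le\delta,\qquad\delta=6\sqrt{p/\Gamma}.$$

Let $\pi_i$ swap slots $i$ and $i+1$. On $v_{i-1}$ it swaps the original qubits $i+1$ and $i+2$. Therefore $\|\pi_iv_{i-1}-v_{i-1}\|\le2\delta$, and $\|\pi_iv_{i-1}-v_i\|\le3\delta$. Iterating, $\pi_{j-1}\cdots\pi_1v_0$ lies within $3(j-1)\delta$ of $v_{j-1}$. Consequently

$$\|\pi_{j-1}\cdots\pi_1v_j-v_0\|\le5j\delta,$$

where the product is empty for $j\le1$.

Any three spinors obey $\det(u,u'')u'=\det(u,u')u''+\det(u',u'')u$. This shows, first, that $\langle T_{xy}\rangle^{1/2}$ satisfies the triangle inequality. Hence $\langle T_{xy}\rangle\le\mathrm{dist}(x,y)^2\tau$, with the graph distance.

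Second, by induction on $L$, the singlet contraction of qubits $0$ and $L$ equals $\sum_{j=0}^{L-1}\pi_{j-1}\cdots\pi_1s_j$. Applying it to $\psi$ gives

$$\big|\langle T_{0L}\rangle^{1/2}-L\sqrt\tau\big|\le\tfrac52L(L-1)\delta .\tag{9}$$

For $L=M-1$ the ends are neighbors, so $\sqrt\tau\le\frac52(M-1)\delta$. If $\delta>0$ we may therefore choose $L=\lfloor\sqrt\tau/5\delta\rfloor+1\le M-1$. A singlet contains a flipped spin, so $\langle T_{0L}\rangle\le2\nu$. Equation (9) then gives $\tau/10\delta\le\sqrt{2\nu}$. With $K=7200/\Gamma$, every state thus satisfies

$$\tau^2\le K\nu p,\qquad\tau\le KNp .\tag{10}$$

The first bound is a quantum analogue of the Landau–Kolmogorov inequality $\|f'\|^2\le C\|f\|\|f''\|$.

### C. Critical behavior

At $h=0$, Eqs. (6) and (10) give $e>0$ whenever $\tau>0$ and $\varepsilon<1/KN$. Since $\tau=0$ characterizes the saturated multiplet, Result 1 follows.

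For $\varepsilon>0$, minimizing over $p$ gives

$$e\ge12\big(p-\varepsilon\sqrt{K\nu p}\big)+2h\nu\ge(2h-3K\varepsilon^2)\nu.\tag{11}$$

For an upper bound we use the elliptic ansatz of Ref. [6]. Take the product of spinors proportional to $(1,w(x))$, where $w(x)=\wp(x/\ell)$, the Weierstrass function has periods $1,\zeta$, and $M/\ell$ is an integer.

Rotate the spins so that $w=0$ at the center of a triangle $t$. Holomorphy gives $A_tw=O(\ell^{-2})$ and $B_t[w(x)w(y)]=O(\ell^{-2})$, uniformly by compactness. Hence $p\le C\ell^{-4}$.

The texture is nonconstant, so $\tau\ge c\ell^{-2}$ for large $\ell$. If $A$ is large and $A/N\le\varepsilon\le1$, we can choose $A/\varepsilon\le\ell^2\le4A/\varepsilon$. Then

$$e\le-c\varepsilon^2+2h .\tag{12}$$

Equations (11) and (12) give the orders of the energy and of the saturation field.

In a zero-field ground state, (6) and (12) imply $\tau\ge c\varepsilon$ and $p\le\varepsilon\tau/(1+\varepsilon)\le\tau/2$. Then (10) yields $\tau\le K\varepsilon$. Thus $\bar\chi\asymp\tau\asymp\varepsilon$ and $\delta\le C\varepsilon$, and the correlation estimate follows from (9). Comparing (11) and (12) also gives $\nu\ge c$. Applied to highest-weight ground states, this is the bound on $S_{\rm tot}$.

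The spin gap is the lowest energy at nonzero total spin minus the ground state energy. It vanishes unless all ground states are singlets. In that case take their uniform mixture and use the single-mode bound with

$$O=\sum_x\max\{0,\,1-\mathrm{dist}(x,0)/\ell\}\,S^z_x,\qquad\ell=c\varepsilon^{-1/2}.$$

For small $c$, all pairs in the support have $\langle\vec\sigma_x\cdot\vec\sigma_y\rangle\ge1/2$, so $\langle O^2\rangle\ge c'\ell^4$. By spin conservation, each triangle meeting the support contributes $O(\ell^{-2})$ to $[O,[H,O]]$, whose norm is therefore bounded. Since $O$ maps singlets to triplets, the gap is at most $\langle[O,[H,O]]\rangle/2\langle O^2\rangle\le C\varepsilon^2$. This completes Result 2.

## V. Exact amplitude and entanglement

### A. Holomorphic textures

A *texture* is a translation-stationary random map $\vec n:\mathbb C\to S^2$ with two properties. The function $w=(n^x+in^y)/(1+n^z)$ is meromorphic or identically infinite, and $\mathbb E\rho^2<\infty$, where $\rho=|\partial_1\vec n|^2/4$. The skyrmion density is $\rho/\pi$. Randomly shifted elliptic functions are examples.

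Put $q=|\vec n\times\partial_1^2\vec n|/2$. In a spin frame where $w$ vanishes at the point considered, $\rho=|w'|^2$ and $q=|w''|$. Direct differentiation gives $\partial\bar\partial\rho=q^2-2\rho^2$. Integrating against a test function and using stationarity,

$$\mathbb Eq^2=2\,\mathbb E\rho^2.\tag{13}$$

We shall prove that in the thermodynamic limit, for $h=b\varepsilon^2$ with $b\ge0$ fixed,

$$\lim_{\varepsilon\downarrow0}\frac e{\varepsilon^2}=\inf_{\rm textures}\mathbb E\Big[\frac{6\rho^2}{Z_S}-6\rho+b(1-n^z)\Big].\tag{14}$$

At $b=0$, optimizing over dilations gives (2), with
$$\beta=\inf\ \mathbb E\rho^2/(\mathbb E\rho)^2$$
over nonconstant textures. The proof combines two-magnon scattering [11] with localization to boxes containing few particles, as for the dilute Bose gas [12].

### B. The two-magnon problem

*Infinite lattice.* Let $F$ be a lattice function with $F(\zeta r)=\zeta^2F(r)$ and $F(1)=\kappa$. For $x_k=\text{center}+d\omega^k$ we have $|3d^2|=1$ and

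$$B_t[xy+F(x-y)]=3d^2(1-3\kappa).$$

Define

$$I(F)=|1-3\kappa|^2+\tfrac12\sum_t(2S-1_{0\in t})|A_tF|^2 .$$

We claim that

$$\inf I=r_S:=\frac{2S-g}{2S+2g},\qquad\text{so that}\quad\frac16+\frac{r_S}3=\frac1{2Z_S},\tag{15}$$

and that finitely supported $F$ approach the infimum.

Let $j$ run over the six unit lattice vectors. The form $\sum_t|A_tF|^2$ has Fourier symbol $\Omega(k)=\sum_j(1-\cos k\cdot j)$. The functional $\sum_j\bar j^2F(j)=6\kappa$ has symbol $D(k)=\sum_j\bar j^2e^{ik\cdot j}$.

If $I(F)<\infty$, then by (3) the second differences of $F$ are square summable. Hence $F$ is tempered and $D\hat F$ is an $L^2$ function. As $\Omega$ vanishes only at $k=0$, the Cauchy–Schwarz inequality gives

$$36|\kappa|^2\le\Big(\int\frac{|D|^2}{\Omega}\Big)\sum_t|A_tF|^2 ,$$

with normalized measure on the Brillouin zone. By density the constant is sharp for finitely supported $F$.

The integral equals $3(\mathsf R_1+\mathsf R_{\sqrt3}-\mathsf R_2)$, where $\mathsf R_r$ is the resistance across distance $r$ in the triangular network of unit resistors. The known values [13] are

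$$\mathsf R_1=\tfrac13,\qquad\mathsf R_{\sqrt3}=\tfrac{2\sqrt3}\pi-\tfrac23,\qquad\mathsf R_2=\tfrac83-\tfrac{4\sqrt3}\pi ,$$

so the integral is $6g$. Each of the six central triangles has $|A_tF|=|\kappa|$. Therefore $I\ge|1-3\kappa|^2+(6S/g-3)|\kappa|^2$, and minimizing over $\kappa$ proves (15).

*Finite box.* Consider a rhombic box of side $R$. Let $f(x,y)$ be the amplitude for flipping one given qubit at $x$ and another at $y$. The average of $\langle Q_t\rangle$ over the box is

$$\mathcal E(f)=\tfrac13\operatorname{mean}_t\Big[|B_tf|^2+\sum_y(2S-1_{y\in t})|A_tf(\cdot,y)|^2\Big].$$

Let $\phi,\phi'$ be probability weights obtained by scaling fixed smooth bumps with disjoint supports inside the box. With $\nabla$ the forward difference along $1$, put $\mathcal L(f)=\sum\phi(x)\phi'(y)\nabla_x\nabla_yf$. We claim that, uniformly in $f$ as $R\to\infty$,

$$\mathcal E(f)\ge(r_S/3-o(1))\,|\mathcal L(f)|^2 .\tag{16}$$

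Assume $\mathcal L(f)=1$ and $\mathcal E(f)\le1$, and discard a boundary layer of fixed width. For $S=1/2$, define $f(y,y)$ by affine extrapolation from a nearby triangle avoiding $y$. The triangles surrounding the hexagon at $y$ form an edge-connected ring, and so control the six triangles inside it. For every $S$, therefore, $\sum_{t,y}|A_tf(\cdot,y)|^2\le CR^2$.

On each triangle a function $v$ is affine up to $O(|A_tv|)$. The slopes on adjacent triangles $t,t'$ differ by $O(|A_tv|+|A_{t'}v|)$. By the Poincaré inequality, used twice, $v$ differs from its affine projection by $O(R^2\|Av\|)$ in $\ell^2$, with gradient $O(R\|Av\|)$. Projecting in both variables gives

$$f=\alpha_0+\alpha_1(x+y)+\gamma xy+u,\qquad\|u\|\le CR^3,\quad\|\nabla u\|\le CR^2 .$$

Summation by parts gives $|\mathcal L(u)|\le CR^{-4}\|u\|$, so $\gamma\to1$.

Choose a smooth probability weight $\phi_0$ on scale $R$, supported inside the box and at most $1+\eta$ times the uniform weight. Set

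$$F(r)=\tfrac16\sum_{m=0}^5\zeta^{-2m}\sum_y\phi_0(y)\,u(y+\zeta^mr,y),\qquad\kappa=F(1).$$

Label up triangles with a common $d$, and down triangles with $-d$. The sum of $B_tf$ with weights $\frac12\phi_0(\text{center})$ is then $3d^2(\gamma-3\kappa)+o(1)$.

To see this, note that each bond enters that sum with the mean of $\phi_0$ over its two adjacent centers. It enters $\kappa$ with the mean over its two ends. These weights differ by $O(R^{-4})$. The one-dimensional trace inequality gives

$$\sum_{\rm bonds}|u|^2\le C(R^{-1}\|u\|^2+R\|\nabla u\|^2)\le CR^5,$$

so the error is $O(R^{-4}\cdot R\cdot R^{5/2})$.

By Jensen's inequality, $I(F)$ with its sum restricted to any fixed hexagon is at most $3(1+\eta)\mathcal E(f)+o(1)$. The symmetry of $F$ excludes an affine part, so $F$ is locally bounded uniformly in $R$. Pass to a pointwise limit, apply (15), and let $\eta\to0$. This proves (16).

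### C. Upper bound

Put $a=\sqrt\varepsilon$. Given a texture, let $\Phi$ be the coherent product state with directions $\vec n(ax)$, and define

$$\vec\xi=\tfrac12(\partial_1\vec n-i\,\vec n\times\partial_1\vec n).\tag{17}$$

In the local frame, $\vec\xi\cdot\vec S=w'S^-$. Let $\vec\xi_x=\vec\xi(ax)$, replaced by zero where its modulus exceeds a cutoff $\Lambda$ that is not an atom of $|\vec\xi|$. For finitely supported $F$ as above, take the trial state $e^X\Phi$ with

$$X=\frac{a^2}2\sum_{x,y}F(x-y)(\vec\xi_x\cdot\vec S_x)(\vec\xi_y\cdot\vec S_y)-\text{H.c.}$$

Boundary effects vanish in the thermodynamic limit.

Since $X$ has finite range, $e^{-X}Q_te^X=Q_t+[Q_t,X]+O(a^4)$ in norm. Use the frame with $w=0$ at the center of $t$. To order $a^2$, the one-flip amplitude gives $|A_tw|=a^2q/2$, and the two-flip amplitude is $a^2w'^2[xy+F(x-y)]$.

Averaged over up and down triangles, $\langle Q_t\rangle/a^4$ therefore converges pointwise to $q^2/12+\rho^2I(F)/3$. Above the cutoff, $I(F)$ is replaced by 1.

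We may take expectations in this limit. The function $\langle Q_t\rangle_\Phi^{1/2}$ is Lipschitz in the three spin directions. It is $O(a^2\rho)$ if two of them are replaced by the endpoints of the geodesics with velocities $a\partial_1\vec n$ and $a\partial_\zeta\vec n$. For $t=(0,1,\zeta)$, Taylor's formula thus bounds $a^{-2}\langle Q_t\rangle_\Phi^{1/2}$ by

$$C\rho(0)+C\sum_{j=1,\zeta}\int_0^1|\partial_j^2\vec n(saj)|\,ds .$$

As $|\partial_j^2\vec n|^2=4q^2+16\rho^2$, the squares of these bounds are uniformly integrable, by (13) and stationarity.

The unitary changes $\sqrt\tau$ and $\nu$ by $O(a^2)$. Hence $\tau/a^2\to\mathbb E\rho/2$ and $2\nu\to\mathbb E(1-n^z)$. Let $\Lambda\to\infty$ and $I(F)\to r_S$. By (13) and (15), the limit of $p/a^4$ approaches $\mathbb E\rho^2/2Z_S$. Equation (6) gives the upper bound in (14). The choice $F=0$ gives the same bound for product states, with $Z_S$ replaced by 1.

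### D. Lower bound

Take symmetrized, purified ground states $\psi$ on tori so large that $aM\to\infty$ and $e$ is within $o(\varepsilon^2)$ of its thermodynamic limit. Since $e\le0$, Eqs. (6) and (10) give $\tau,\delta\le Ca^2$. We follow a sequence realizing $\liminf e/\varepsilon^2$ and pass to subsequences as needed.

*The macroscopic field.* Let $\vec m(z)$ be the mean spin in a disc of radius $a^{-1/2}$ about $z/a$. These bounded operators commute asymptotically, so their moments converge to those of a stationary random field $\vec n(z)$. The bound $\langle T_{xy}\rangle\le Ca^2|x-y|^2$ supplies equicontinuity in $z$, and shows that $|\vec n|=1$.

For $L=\lfloor\eta/a\rfloor$ we have $8\langle T_{0L}\rangle\to\mathbb E|\vec n(\eta)-\vec n(0)|^2$. Dividing (9) by $\eta$ and letting $\eta\to0$ shows that $\vec n$ is differentiable in mean square, with

$$\lim\tau/a^2=\mathbb E|\partial_1\vec n|^2/8 .\tag{18}$$

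A *test operator* $G$ is a polynomial in finitely many $\vec m(z_i)$ with $z_i\ne0$. It commutes with all operators within distance $o(1/a)$ of the origin. Translating it by $o(1/a)$ changes $G\psi$ by $o(1)$. The corresponding random variables, also denoted $G$, are dense in $L^2$ of the field, whose norm we write as $\|\cdot\|_2$.

A bounded sequence of vectors $\varphi_a$ has a *weak limit* $\varphi\in L^2$, defined by $\langle G\psi,\varphi_a\rangle\to\mathbb E\bar G\varphi$. It satisfies $\|\varphi\|_2\le\liminf\|\varphi_a\|$.

We use one differentiation rule, for translates $O_x$ of a local Hermitian operator. Suppose that for all Hermitian $G$,

$$\langle GO_0\rangle\to\mathbb E\,GU,\qquad a^{-1}\langle G(O_j-O_0)\rangle=2\,\mathrm{Re}\langle G\psi,\varphi_a\rangle+o(1),$$

with $\varphi_a$ bounded and the error uniform under translations of $G$. Then $\partial_jU=2\,\mathrm{Re}\,\varphi$. Indeed, sum the second relation over $\eta/a$ translates, choosing the $z_i$ off the segment traversed.

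*Boxes.* For a box of side $R$ with $n$ qubits, let $\Pi_k$ project on total spin $n/2-k$. In that sector, the sum of $T$ over all pairs of qubits is $k(n-k+1)/2$. Therefore

$$\langle1-\Pi_0\rangle\le CR^4\tau .\tag{19}$$

Let $\vec V=\sum c_x\vec\sigma_x$ with $\sum c_x=0$. Then $\Pi_0\vec V$ acts only on the sector $k=1$. It sends a highest-weight state with amplitude $f$ to

$$\Big(\sum c_xf(x)\Big)\big[(1,-i,0)|{\uparrow\cdots\uparrow}\rangle+O(n^{-1/2})\big].$$

By rotational covariance,

$$\|\Pi_0\vec V\psi\|^2=(2+o(1))\Big\langle\big|\sum c_xf(x)\big|^2\Big\rangle_1,\qquad\|\Pi_0\vec V\|\le C\|c\|_{\ell^2}.\tag{20}$$

Here $\langle\cdot\rangle_k$ is the expectation of the invariant operator on sector $k$ that has the indicated form on highest-weight states. Also, crossing $\Pi_0\vec V$ from the left with the mean spin of the box multiplies it by $i$, up to a relative error $o(1)$.

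If $\vec V'$ is a second such operator with disjoint support, then $\Pi_0\vec V\otimes\vec V'$ acts only on $k=2$. It needs two disjoint singlets, and it changes the spin by at most two. In the same way as (20),

$$\|\Pi_0\vec V\otimes\vec V'\psi\|^2=(4+o(1))\Big\langle\big|\sum c_xc'_yf(x,y)\big|^2\Big\rangle_2 .\tag{21}$$

Let $\Pi'$ denote $\Pi_0$ for an auxiliary box of side $a^{-1/4}$ about the sites considered. By (19), $(1-\Pi')G\psi\to0$, so $\Pi'$ may be inserted freely in weak limits. Every weak limit $\vec\varphi$ of rescaled vectors $\Pi'\vec V\psi$ obeys $\vec n\times\vec\varphi=i\vec\varphi$.

*First derivatives.* With $\vec J=(\vec\sigma_j-\vec\sigma_0)T_{0j}$, one has

$$\vec\sigma_j-\vec\sigma_0=\vec J+\vec J^\dagger,\qquad\vec\sigma_0\times\vec\sigma_j=i\vec J-i\vec J^\dagger .$$

Let $\vec\xi_j$ be the weak limit of $a^{-1}\vec J\psi$, or equivalently of $a^{-1}\Pi'(\vec\sigma_j-\vec\sigma_0)\psi$. The differentiation rule gives $\partial_j\vec n=2\,\mathrm{Re}\,\vec\xi_j$. Hence $\vec\xi_1$ is the vector $\vec\xi$ of (17), and $a^{-1}\langle G\,\vec\sigma_0\times\vec\sigma_1\rangle\to\mathbb E\,G\,\vec n\times\partial_1\vec n$.

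By (20), $\|\Pi'A_t\vec\sigma\,\psi\|^2\le Cp=O(a^4)$. Thus $\vec\xi_\zeta=\zeta\vec\xi$, which is the Cauchy–Riemann equation $\partial_2\vec n=\vec n\times\partial_1\vec n$.

Equation (20) also gives $\|\Pi'(\vec\sigma_1-\vec\sigma_0)\psi\|^2\le(4+o(1))\tau$, while (18) gives $\|\vec\xi\|_2^2=4\lim\tau/a^2$. No norm is lost in the weak limit. So for every vector test operator,

$$\limsup\big\|a^{-1}\Pi'(\vec\sigma_1-\vec\sigma_0)\psi-\vec G\psi\big\|\le\|\vec\xi-\vec G\|_2 .\tag{22}$$

*One-magnon sector.* Let $\vec\mu_\pm$ be the weak limits of $a^{-2}\Pi'A_t\vec\sigma\,\psi$ for up and down triangles, labelled as in (3). Consider the difference of currents

$$\vec Y=\vec\sigma_0\times\vec\sigma_1-\vec\sigma_{-1}\times\vec\sigma_0=\vec\sigma_0\times(\vec\sigma_1+\vec\sigma_{-1}).$$

It vanishes when sites $\pm1$ form a singlet, and has no quartet–quartet block. The remaining doublet has weight $O(\delta^2)$ in $\psi$, because it is the one detected by $s_{j+1}-s_j$. With $P$ the quartet projector,

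$$\langle G\vec Y\rangle=2\,\mathrm{Re}\langle G\psi,P\vec Y\psi\rangle+O(a^4),\qquad P\vec Y=iP(\vec\sigma_{-1}-2\vec\sigma_0+\vec\sigma_1).$$

The differentiation rule and (3) give

$$\partial_1(\vec n\times\partial_1\vec n)=2\,\mathrm{Re}[-i\omega(\vec\mu_++\vec\mu_-)].$$

Since $\vec n\times\vec\mu_\pm=i\vec\mu_\pm$, it follows that $\|\vec\mu_+\|_2^2+\|\vec\mu_-\|_2^2\ge\mathbb Eq^2$.

From now on, $\Pi_k$ refers to a box of side $R=\theta a^{-1/2}$. We let $a\to0$ first and $\theta\to0$ afterwards. By (19), replacing $\Pi'$ with $\Pi_0$ changes the pairings with each fixed test operator by $O(\theta^2)$. By (20), the sector $k=1$ therefore contributes at least

$$a^4\big(\mathbb Eq^2/12-o(1)\big)\tag{23}$$

to the average of $\langle Q_t\rangle$ over the box.

*Two-magnon sector.* Take $\vec V=\sum\phi(x)(\vec\sigma_{x+1}-\vec\sigma_x)$, and likewise $\vec V'$ with $\phi'$. Then $\|\Pi_0\vec V\|\le CR^{-2}=Ca/\theta^2$.

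Each bond in $\vec V'$ may be preceded by its own projector $\Pi'$, which commutes with $\vec V$ and is absorbed by $\Pi_0$. Apply (22) first to $\vec V'$ and then to $\vec V$. Up to terms vanishing as $a\to0$,

$$\big\|a^{-2}\Pi_0\vec V\otimes\vec V'\psi-\Pi_0\vec G\otimes\vec G'\psi\big\|\le C\theta^{-2}\|\vec\xi-\vec G'\|_2+C\|\vec G'\|_\infty\|\vec\xi-\vec G\|_2 ,$$

where $\|\cdot\|_\infty$ is a bound on the operator norm.

Pair this with $G_0\psi$, for a fixed tensor test operator $G_0$. For any fixed $\vec G_*$, Eq. (19) shows that deleting $\Pi_0$ from the second vector costs at most

$$C\|G_0\|_\infty\|\vec G\|_2\big(\|\vec G'-\vec G_*\|_2+\theta^2\|\vec G_*\|_\infty\big).$$

Let $\vec G\to\vec\xi$, $\vec G'\to\vec\xi$, $\theta\to0$ and $\vec G_*\to\vec\xi$, in that order. Taking the supremum over $\|G_0\|_2\le1$ gives

$$\liminf a^{-4}\|\Pi_0\vec V\otimes\vec V'\psi\|^2\ge\mathbb E|\vec\xi|^4=4\,\mathbb E\rho^2 .$$

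By (21) and (16), the sector $k=2$ contributes at least

$$a^4\big(r_S\,\mathbb E\rho^2/3-o(1)\big).\tag{24}$$

In particular $\mathbb E\rho^2<\infty$. The samples of $\vec n$ then lie in $W^{1,4}_{\rm loc}$ and are continuous. The weak Cauchy–Riemann equation makes $w$ meromorphic, so $\vec n$ is a texture.

The operators $Q_t$ are positive and commute with the $\Pi_k$, so (23) and (24) add. With (13) and (15),

$$\liminf p/a^4\ge\mathbb E\rho^2/2Z_S .$$

Together with (18), $2\nu\to\mathbb E(1-n^z)$ and (6), this proves the lower bound in (14).

### E. Entanglement

A product state of qubits has the same energy as a coherent product state of any spin $S$. The minimum $e_{\rm sep}$ over separable spin-1/2 states, which is also the classical minimum, is therefore bounded below by the spin-$S$ energy for every $S$.

Letting $S\to\infty$ in (2), and using the upper bound with $F=0$, gives $e_{\rm sep}/\varepsilon^2\to-3/(2\beta)$. This completes Result 3. For spin 1/2 at zero field,

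$$\lim_{\varepsilon\downarrow0}\frac{e}{e_{\rm sep}}=\frac{6\sqrt3}{\pi}-2 .$$

The energy is thus an entanglement witness [14] arbitrarily close to the transition. The mean chirality there is only of order $\varepsilon$, far below the separable bound 1 of Ref. [3].

## VI. Conclusions

The chiral transition occurs at $\lambda_c=\sqrt3/2$ for every spin. On an $N$-site torus it is displaced upwards by an amount of order $1/N$, consistent with the larger value found in Ref. [3]. The spin gap tends to zero as the threshold is approached from above, so a gap of order $\lambda$ cannot persist throughout the chiral phase.

The classical exponents predicted in Ref. [5] are exact, but the classical amplitudes are not. By a dilation, the right side of (14) equals $Z_S$ times its classical value at field $b/Z_S$. Near threshold, quantum fluctuations therefore rescale the energy and field axes by one explicit number. The DMRG enhancements of 1.43–1.47 [9] concern single skyrmions at $\varepsilon\approx0.4$–$0.9$, outside this limit.

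We have not evaluated $\beta$, which cancels in the ratio of quantum to classical energies. Nor have we shown that its minimizers are crystals. The nature of the spin-1/2 ground state at large $\lambda$ also remains open.

## References

[1] X.-G. Wen, F. Wilczek and A. Zee, Phys. Rev. B **39**, 11413 (1989).

[2] S. Joy, L. Levitov and B. Skinner, Phys. Rev. Lett. **135**, 256502 (2025).

[3] D. I. Tsomokos, J. J. García-Ripoll, N. R. Cooper and J. K. Pachos, arXiv:0706.3612.

[4] H. Bocquet, C. J. Ganahl, M. S. Scheurer, P. M. Derlet and A. M. Läuchli, arXiv:2605.21010.

[5] D. A. Dahlbom, D. Kaplan, P. Chandra and C. D. Batista, arXiv:2608.02832.

[6] A. Rajesh, A. E. Fahmy, A. Merkel and B. Skinner, arXiv:2612.15645.

[7] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).

[8] L. Rudner and K. Penc, arXiv:2607.01062.

[9] R. L. Silva, R. C. Silva and A. R. Pereira, arXiv:2612.42711.

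[10] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[11] F. J. Dyson, Phys. Rev. **102**, 1217 (1956).

[12] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[13] D. Atkinson and F. J. van Steenwijk, Am. J. Phys. **67**, 486 (1999).

[14] M. R. Dowling, A. C. Doherty and S. D. Bartlett, Phys. Rev. A **70**, 062113 (2004).
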